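\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbf K}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\cN}{\operatorname{c-N}^1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exc}{Exc}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
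\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Arithmetic degrees of ramified rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that heights along a Zariski dense orbit of a rational map grow at the rate of the first dynamical degree. We prove it over function fields of curves in characteristic zero, in every dimension, for primitive rational maps with a non-uniruled wandering critical divisor. The orbit is assumed to be non-isotrivial and to meet the exceptional locus finitely often. The main step is to show that such an orbit satisfies no algebraic differential equation. Over number fields we deduce the same equality from Vojta's conjecture, for a larger class of ramified maps which may preserve a fibration. We also show that the degrees of the primitive maps in this class grow purely exponentially. No inequality between dynamical degrees is assumed.
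\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d\geq2$ over an algebraically closed field $\K$ of characteristic zero, let $H$ be a very ample divisor and let $f:X\dto X$ be a dominant rational map. Its dynamical degrees are
\[
\lambda_i(f)=\lim_n\deg_i(f^n)^{1/n},\qquad \deg_i(f^n)=(f^n)^*H^i\cdot H^{d-i}.
\]
Suppose that $\K=\overline\Q$, or that $\K=\overline{k(t)}$ with $k$ algebraically closed, and let $h\geq1$ be a height associated to $H$. If the orbit $x_n=f^n(x)$ of a point $x\in X(\K)$ is well defined, its \emph{arithmetic degree} is
\[
\alpha_f(x)=\lim_n h(x_n)^{1/n},
\]
when the limit exists. Kawaguchi and Silverman \cite{KS,Sil} conjectured that over $\overline\Q$ one has $\alpha_f(x)=\lambda_1(f)$ whenever the orbit is Zariski dense. The function field version was introduced in \cite{MSS}; there one has to exclude orbits that come from the constant field. The inequality
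\begin{equation}\label{eq:upper}
\limsup_n h(x_n)^{1/n}\leq\lambda_1(f)
\end{equation}
always holds \cite{Mat,MSS,HS}, so the problem is the lower bound.

Much is known for endomorphisms of projective varieties, see for instance \cite{MZ}, where the ramification divisor already plays a central role. For rational maps, the closest general result is due to Matsuzawa and Wang \cite{MW}. In terms of the Lyapunov multipliers $\mu_i=\lambda_i/\lambda_{i-1}$ of \cite{Xie}, it says that if no multiplier equals $1$, then heights along a generic orbit grow at least at the rate of the smallest multiplier greater than $1$. This gives the conjecture for generic orbits when $\lambda_1>\lambda_2$. It does not exclude an orbit growing at the rate $\mu_2$ when $\mu_1>\mu_2>1$. In this paper we exclude such orbits, whatever the multipliers are, for maps that are sufficiently ramified.

\subsection{Arithmetic degrees over function fields}
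The map $f$ is \emph{primitive} if it preserves no fibration $X\dto Z$ with $0<\dim Z<d$. A \emph{wandering critical divisor} is a sequence $(E_i)_{i\in\Z}$ of distinct prime divisors of $X$ such that $f$ maps $E_i$ dominantly to $E_{i+1}$ and is ramified along $E_0$. We call it \emph{non-uniruled} if some $E_i$ is not uniruled. On a surface this means that the curves $E_i$ are not all rational.

Let $\K=\overline{k(t)}$. We say that the orbit of $x$ is \emph{isotrivial} if there is a dominant generically finite map $\pi:X\dto X_0\otimes_k\K$, with $X_0$ a $k$-variety, which semiconjugates an iterate of $f$ to a map defined over $k$ and satisfies $\pi(x_n)\in X_0(k)$ for all $n$ in a set of positive density. A dense isotrivial orbit has a subsequence of bounded height. Finally, let $\Exc(f)$ be the set of points in the domain of $f$ which are not isolated in their fiber.

\begin{bigthm}\label{A}
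Let $f$ be a primitive map over $\overline{k(t)}$ with a non-uniruled wandering critical divisor. Let $x$ be a point whose orbit is Zariski dense and meets $\Exc(f)$ finitely often. Then either this orbit is isotrivial, or $\alpha_f(x)$ exists and
\[
\alpha_f(x)=\lambda_1(f).
\]
\end{bigthm}

The condition on $\Exc(f)$ holds for generic orbits, that is, orbits meeting every proper closed subset finitely often. The dynamical Mordell--Lang conjecture predicts that all dense orbits are generic. The condition also holds for every dense orbit of a finite endomorphism of a quasi-projective variety, as in the following examples.

\begin{cor}\label{cor:example}
Let $a,b$ be integers with $d<b<a<b^d$ and $b\nmid a$. Every Zariski dense orbit in $\A^d(\overline{k(t)})$ of the polynomial map
\[
f(u_1,\dots,u_d)=\bigl(u_2,\dots,u_d,\ u_1^a+u_d^b+u_1(1+u_2^d+\dots+u_d^d)+t\bigr)
\]
has arithmetic degree $\lambda_1(f)=b$.
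\end{cor}

Here $\mu_2=\dots=\mu_d=(a/b)^{1/(d-1)}$ lies strictly between $1$ and $\mu_1$. Theorem \ref{A} rests on the following result.

\begin{bigthm}\label{B}
Let $f$ be a primitive map over $\overline{k(t)}$ with a non-uniruled wandering critical divisor. Every Zariski dense orbit which is not isotrivial is Kolchin dense: no nontrivial algebraic differential equation on $X$, with respect to $d/dt$, is satisfied by all its points.
\end{bigthm}

For orbits of bounded height, isotriviality statements were proved in \cite{CH,GV}. Points of bounded height over a fixed function field satisfy a common differential equation, so for our maps Theorem \ref{B} obtains isotriviality from a weaker assumption.

\subsection{Number fields and degree growth}
A \emph{factor} of $f$ is a dominant map $q:X\dto Z$ with irreducible general fibers, together with a map $g:Z\dto Z$ such that $q\circ f=g\circ q$. It is \emph{proper} if $\dim Z<d$. We allow $Z$ to be a point, with $\lambda_1(g)=1$. We call $f$ \emph{minimal} if $\lambda_1(g)<\lambda_1(f)$ for every proper factor. A primitive map with $\lambda_1>1$ is minimal, and every map with $\lambda_1>1$ has a minimal factor with the same first dynamical degree.

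A prime divisor of $X$ is \emph{critical} if some iterate of $f$ is ramified along it. We consider the condition
\begin{itemize}
\item[(R)] for every proper factor $X\dto Z$, infinitely many non-uniruled critical divisors dominate $Z$.
\end{itemize}
A primitive map with a non-uniruled wandering critical divisor satisfies (R). By \emph{Vojta's conjecture} we mean the case without boundary of \cite[Conjecture 3.4.3]{Voj}: if $Y$ is smooth and projective over a number field $K$, $A$ is ample and $\varepsilon>0$, then $h_{K_Y}\leq\varepsilon h_A+O(1)$ on $Y(K)$ outside a proper closed subset.

\begin{bigthm}\label{C}
Assume Vojta's conjecture. Let $f$ be a minimal map over $\overline\Q$ satisfying \textup{(R)}. If the orbit of $x\in X(\overline\Q)$ is Zariski dense and meets $\Exc(f)$ finitely often, then $\alpha_f(x)=\lambda_1(f)$.
\end{bigthm}

Vojta's conjecture is the subject of the very recent preprint \cite{OAI}. We have not examined that work and we keep the conjecture as a hypothesis.

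The proof also gives information on degrees. The ratio $\deg_1(f^n)/\lambda_1^n$ is bounded when $\lambda_1^2>\lambda_2$, by \cite{BFJ,DF} and, for twisted maps, by \cite{AX}. In general Hu \cite{Hu} bounds it by a power of $n$, and Silverman \cite{Sil} conjectured that its growth exponent is an integer.

\begin{bigthm}\label{D}
Let $f$ be a primitive map satisfying \textup{(R)}, over any algebraically closed field of characteristic zero. There is $C>0$ such that $C^{-1}\lambda_1(f)^n\leq\deg_1(f^n)\leq C\lambda_1(f)^n$ for all $n$.
\end{bigthm}

Here is an outline of the argument. A limit of normalized heights along the orbit is a positive linear form $\gamma$ on Cartier $b$-classes, as in the theory of globally valued fields \cite{BDHS}. Vojta's inequality says that $\gamma$ is nonpositive on every canonical class. We reduce to the case where $\gamma$ is an eigenvector, with eigenvalue $\alpha$. Condition (R) makes its canonical degree strictly negative, and this produces an invariant fibration whose relative tangent sheaf is positive. A Wronskian count then shows that the twisted map on the generic fiber has dynamical degree at most $\alpha$, and the mixed degree formula of \cite{AX} finishes the proof.

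Over function fields, Vojta's inequality along the orbit follows from Theorem \ref{B} and the existence theorem for jet differentials of Demailly \cite{Dem}. To prove Theorem \ref{B} we show that a differential equation satisfied by the orbit gives an invariant geometric structure, and that such a structure cannot be regular at both ends of a wandering critical divisor. This is in the spirit of Malgrange's nonlinear Galois theory, see \cite{Cas}, and of Cartan's classification of primitive pseudogroups, although we use neither.

\subsection*{Organization of the paper}
Section \ref{sec:def} collects definitions and quoted results. Section \ref{sec:functionals} studies the linear forms above and proves Theorem \ref{D}. Section \ref{sec:structures} excludes invariant geometric structures, and Section \ref{sec:jets} proves Theorem \ref{B} and Vojta's inequality along orbits. Theorems \ref{A} and \ref{C} and Corollary \ref{cor:example} are proved in Section \ref{sec:KS}.

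\section{Definitions}\label{sec:def}

We write $L=\K(X)$. Results quoted over the complex numbers are used over $\K$ by the Lefschetz principle.

\subsection{Cartier $b$-classes and factors}
A \emph{model} is a smooth projective variety $Y$ with a birational morphism to $X$. Let $\cN(X)=\varinjlim_YN^1(Y)_\R$. We write $D\geq D'$ if $D-D'$ is pseudoeffective. The operator $f^*$ acts on $\cN(X)$ and preserves this order, and we put $H_n=(f^n)^*H$. The classes $H_n$ are big and nef. In particular every class $D$ satisfies $-CH\leq D\leq CH$ for some $C>0$. Siu's inequality \cite[\S4.1]{AX} gives a constant $C$ such that
\begin{equation}\label{eq:siu}
H_n\leq C\deg_1(f^n)H\quad\text{for all } n.
\end{equation}
Hence $C\deg_1(f^n)$ is submultiplicative and $C\deg_1(f^n)\geq\lambda_1(f)^n$.

Factors correspond to $f^*$-stable subextensions of $L/\K$ which are algebraically closed in $L$. A proper factor $(q,g)$ induces a twisted rational map $f_\eta$ on the generic fiber of $q$. By the mixed degree formula \cite[Theorem 4.5]{AX}, the multipliers of $f$ are those of $g$ together with those of $f_\eta$. In particular
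\begin{equation}\label{eq:mixed}
\lambda_1(f)=\max\bigl(\lambda_1(g),\lambda_1(f_\eta)\bigr).
\end{equation}

\subsection{Critical divisors}
We say that $f^n$ is ramified along a prime divisor $E$ if $\ord_E$ has ramification index at least $2$ over $(f^n)^*L$. This then holds for all larger $n$. If $D$ is a divisor on $X$, we write $D_Y$ for its strict transform on a model $Y$. Let $D$ be a finite sum of distinct critical divisors and let $n$ be such that $f^n$ is ramified along all of them. Whenever $f^n$ induces a morphism of models $Y'\to Y$, its Jacobian vanishes on $D_{Y'}$, so
\begin{equation}\label{eq:ram}
K_{Y'}\geq(f^n)^*K_Y+D_{Y'}.
\end{equation}
With $D=0$ this holds for every $n\geq0$.

Let $(E_i)$ be a wandering critical divisor, let $i\leq0<j$ and let $p$ be a general point of $E_i$. There are formal coordinates $(z,y)$ at $p$ and $(w,y)$ at $f^{j-i}(p)$, where $y=(y_2,\dots,y_d)$, in which
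\begin{equation}\label{eq:normal}
E_i=\{z=0\},\qquad E_j=\{w=0\},\qquad f^{j-i}(z,y)=(z^r,y),\qquad r\geq2.
\end{equation}
The line spanned by $\partial_z$ at $p$ is the kernel of $df^n$ for every $n\geq1-i$. We call it the \emph{kernel line}. Two simple facts will be used repeatedly. Any dense open subset of $X$ meets $E_i$ for $|i|$ large. If one $E_i$ is not uniruled, then neither is any earlier one.

\subsection{Slopes and foliations}
A linear form $\gamma$ on $N^1(Y)_\R$ which is nonnegative on effective classes is called \emph{movable}. It defines slopes $\mu(\mathcal E)=\gamma(c_1(\mathcal E))/\operatorname{rk}\mathcal E$ of torsion-free sheaves, and the associated $\mu_{\max}$ and $\mu_{\min}$.

\begin{thm}[{\cite{GKP}, \cite[\S2.3 and Theorem 1.1]{CP}}]\label{thm:CP}
Let $\gamma$ be movable on a smooth projective variety $Y$.
\begin{enumerate}
\item The functions $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products.
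\item A foliation $\cD\subset T_Y$ with $\mu_{\min}(\cD)>0$ is algebraically integrable, and the closure of its general leaf is rationally connected.
\end{enumerate}
\end{thm}

For a saturated subsheaf $\cD\subset T_Y$, the Lie bracket induces a linear map $\Lambda^2\cD\to T_Y/\cD$, the \emph{bracket tensor}. By (1) it vanishes if $2\mu_{\min}(\cD)>\mu_{\max}(T_Y/\cD)$. For the same reason, the maximal destabilizing subsheaf of a foliation of positive slope is a foliation, to which (2) applies.

The next lemma is the classical argument of Darboux and Jouanolou \cite{Jou}.

\begin{lemma}\label{lem:darboux}
Let $Y$ be a smooth projective variety and let $\cS\subset T_Y$ be a subsheaf tangent to infinitely many prime divisors. Then some nonconstant rational function is killed by $\cS$.
\end{lemma}
\begin{proof}
Let $s_i$ be local equations of these divisors. Every linear relation between their classes in $H^1(Y,\Omega_Y)$ gives a rational form which is locally $\sum c_i\,ds_i/s_i$ plus a regular form. Such forms are logarithmic on a log resolution, hence closed. They restrict to elements of the finite-dimensional space $H^0(Y,\cS^\vee)$. So there is an infinite-dimensional space of closed rational forms vanishing on $\cS$. Choose in it a maximal family $\omega_1,\dots,\omega_s$ independent over the function field, and a form $\omega=\sum a_i\omega_i$ with some $a_i$ nonconstant. Contracting $\sum da_i\wedge\omega_i=0$ with a local section $\xi$ of $\cS$ gives $\xi(a_i)=0$ for all $i$.
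\end{proof}

\subsection{Heights and orbits}
We use the following weak form of the dynamical Mordell--Lang conjecture.

\begin{thm}[{\cite[Theorem 1.10]{BHS}}]\label{thm:weakDML}
If an orbit of a rational self-map of an irreducible quasi-projective variety is well defined and Zariski dense, then it visits each proper closed subset along a set of times of density zero.
\end{thm}

There is a constant $C\geq1$ such that
\begin{equation}\label{eq:lower}
h(p)\leq Ch(f(p))
\end{equation}
for all $p$ in the domain of $f$ outside $\Exc(f)$. Indeed, on every irreducible subvariety containing such a point, $f$ is generically finite and $f^*H$ is big. So the inequality holds on a dense open subset of this subvariety, and noetherian induction applies.

\begin{dfn}
A Zariski dense orbit $(x_n)$ is a \emph{Vojta orbit} if the following hold.
\begin{itemize}
\item[(V1)] For every $B>0$, the set of $n$ with $h(x_n)\leq B$ has density zero.
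\item[(V2)] For every model $Y$ and every $\varepsilon>0$, we have $h_{K_Y}(x_n)\leq\varepsilon h(x_n)+O(1)$ for $n$ outside a set of density zero.
\end{itemize}
\end{dfn}

By Theorem \ref{thm:weakDML}, outside a set of density zero the point $x_n$ lifts uniquely to $Y$ and satisfies $|h_D(x_n)|\leq C_Dh(x_n)$ for any given divisor $D$ on $Y$. In (V2) we may therefore replace $h$ by an ample height on $Y$.

\section{Vojta functionals and dynamical degrees}\label{sec:functionals}

In this section $\K$ is any algebraically closed field of characteristic zero.

\subsection{Eigenfunctionals}
\begin{dfn}
A \emph{Vojta functional} is a nonzero linear form $\gamma:\cN(X)\to\R$ which is nonnegative on effective classes and satisfies $\gamma(K_Y)\leq0$ for every model $Y$. It is an \emph{eigenfunctional} with eigenvalue $\alpha$ if moreover $\gamma(H)=1$ and $\gamma\circ f^*=\alpha\gamma$.
\end{dfn}

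A Vojta functional is positive on big classes. By \eqref{eq:ram}, if $\gamma$ is a Vojta functional then so is $\gamma\circ f^*$.

\begin{lemma}\label{lem:eigen}
Let $\gamma$ be a Vojta functional and let $\beta>\limsup_n\gamma(H_n)^{1/n}$. Then there is an eigenfunctional with eigenvalue $\alpha\in(0,\beta]$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of Vojta functionals $\gamma'$ with $\gamma'(H)=1$ and $\gamma'(f^*D)\leq\beta\gamma'(D)$ for all $D\geq0$. It is convex and compact for pointwise convergence, since every class is bounded by a multiple of $H$. It contains a multiple of the convergent sum $\sum_n\beta^{-n}\gamma\circ(f^n)^*$. The continuous map $\gamma'\mapsto(\gamma'\circ f^*)/\gamma'(H_1)$ preserves $\mathcal C$, so it has a fixed point by the Schauder--Tychonoff theorem.
\end{proof}

The rest of the section is devoted to the following statement and its consequences.

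\begin{thm}\label{thm:eigen}
Assume \textup{(R)}, and let $\gamma$ be an eigenfunctional with eigenvalue $\alpha$. Then $\alpha>1$, and $f$ has a proper factor such that $\deg_1(f_\eta^n)=O(\alpha^n)$.
\end{thm}

\subsection{The canonical degree}
\begin{lemma}\label{lem:psef}
Let $D_1,D_2$ be disjoint smooth prime divisors in a smooth projective variety $Y$, neither of them uniruled. Then $K_Y+D_1+D_2$ is pseudoeffective.
\end{lemma}
\begin{proof}
Suppose not. The pair $(Y,D_1+D_2)$ is plt, and its minimal model program with scaling of an ample divisor ends with a Mori fiber space $(Y',D_1'+D_2')\to T$, by \cite[Corollary 1.3.3]{BCHM} and the usual perturbation. Divisors contracted by the program are uniruled \cite{Kaw}, so both $D_i'$ are nonzero. They are disjoint because the pair is still plt.

Through every point of $Y'$ there is a rational curve contained in a fiber. A vertical prime divisor has degree zero on these curves, so it is covered by them. Hence both $D_i'$ are horizontal, and therefore ample over $T$. If the fibers have dimension at least $2$, the $D_i'$ meet. If they have dimension $1$, then $K_{Y'}+D_1'+D_2'$ has nonnegative degree on the general fiber. Both cases are impossible.
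\end{proof}

Fix an eigenfunctional $\gamma$ with eigenvalue $\alpha$. As the model $Y$ grows, $\gamma(K_Y)$ increases, and $\gamma(D_Y)$ decreases for every effective divisor $D$ on $X$. Set
\[
\kappa=\lim_Y\gamma(K_Y)\leq0,\qquad m(D)=\lim_Y\gamma(D_Y)\geq0.
\]

\begin{prop}\label{prop:kappa}
Assume \textup{(R)}. Then $\kappa<0$ and $\alpha>1$.
\end{prop}
\begin{proof}
If $D$ is a finite sum of distinct critical divisors, then \eqref{eq:ram} gives, for $n$ large,
\begin{equation}\label{eq:mass}
m(D)\leq(1-\alpha^n)\kappa.
\end{equation}
Take for $D$ the sum of four non-uniruled critical divisors, and choose a model $Y$ on which they are smooth and disjoint. By Lemma \ref{lem:psef}, $2K_Y+D_Y\geq0$. Since $D_Y$ is smooth, the pair $(Y,D_Y)$ is canonical, which means that $K_{Y'}+D_{Y'}\geq K_Y+D_Y$ for every model $Y'$ above $Y$. Hence $2K_{Y'}+D_{Y'}\geq K_{Y'}-K_Y$, and in the limit
\begin{equation}\label{eq:four}
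2\kappa+m(D)\geq\kappa-\gamma(K_Y)\geq0.
\end{equation}
If $\kappa<0$, then $m(D)>0$, and \eqref{eq:mass} gives $\alpha>1$.

It remains to exclude $\kappa=0$. In that case $m(E)=0$ for every critical divisor $E$, by \eqref{eq:mass}. By \eqref{eq:four}, $\gamma(K_{Y'}-K_Y)=0$ for all $Y'$ above $Y$. The effective divisor $K_{Y'}-K_Y$ contains every exceptional divisor of $Y'\to Y$, so $\gamma$ vanishes on all of these. Therefore
\[
\gamma(E_Y)=m(E)=0\quad\text{for every critical divisor }E,
\]
on the fixed model $Y$.

We now argue as in \cite{Can}. For $\varphi\in L$, let $F_\varphi\in\cN(X)$ be the pullback of a point by $\varphi:X\dto\P^1$, with $F_\varphi=0$ if $\varphi$ is constant. We have $F_{1/\varphi}=F_\varphi$ and $F_{\varphi+\psi},F_{\varphi\psi}\leq F_\varphi+F_\psi$. So
\[
L_0=\{\varphi\in L:\gamma(F_\varphi)=0\}
\]
is a subfield, and it is $f^*$-stable. Its transcendence degree is less than $d$, because $\sum F_{\varphi_i}$ is big for a transcendence basis $(\varphi_i)$ of $L$. Its algebraic closure in $L$ thus defines a proper factor $X\dto Z$.

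Choose a finitely generated field $K$ over which $X$, $Y$, $f$ and this factor are defined. The critical divisors dominating $Z$ are defined over $\overline K$, are permuted by the Galois group, and are infinite in number by (R). The Picard group of $Y$ over $K$ is finitely generated, by the Mordell--Weil--N\'eron theorem. So there is a nonconstant function $\varphi$ whose divisor on $Y$ is supported on these critical divisors. Since $F_\varphi$ is bounded by the polar divisor of $\varphi$ on $Y$, we get $\varphi\in L_0$. But a function on $Z$ has no zero or pole dominating $Z$. This is a contradiction.
\end{proof}

\subsection{The positive fibration}
For an $L$-subspace $N\subset\Omega_{L/\K}$, let $N_Y\subset\Omega_Y$ be the saturated subsheaf with generic fiber $N$, and let $f^*N$ be the subspace spanned by the pullbacks of its elements. If $f^n$ induces a morphism $Y'\to Y$, with $n\geq0$, then pulling back $\det N_Y\subset\Omega_Y^{\dim N}$ gives
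\[
(f^n)^*c_1(N_Y)\leq c_1\bigl(((f^n)^*N)_{Y'}\bigr).
\]
So $\gamma(c_1(N_Y))$ increases with $Y$, and its limit $\deg N$ satisfies
\begin{equation}\label{eq:degN}
\deg(f^*N)\geq\alpha\deg N.
\end{equation}
These degrees are bounded above. Indeed, embed $\Omega_X$ in a direct sum of copies of $\OO(cH)$. By Cramer's rule $\Omega_Y$ embeds in a direct sum of copies of $\OO(cH+K_Y-K_X)$, whence $\deg N\leq\dim N\,(c-\gamma(K_X))$. On each model the degree of saturated subsheaves is supermodular, so in the limit
\begin{equation}\label{eq:supermod}
\deg N+\deg N'\leq\deg(N+N')+\deg(N\cap N').
\end{equation}

\begin{lemma}\label{lem:fibration}
Assume \textup{(R)}. There are a proper factor $q:X\dto Z$ and $\varepsilon>0$ such that, on every sufficiently high model $Y$, the foliation $\cD_Y\subset T_Y$ tangent to the fibers of $q$ has $\mu_{\min}(\cD_Y)\geq\varepsilon$.
\end{lemma}
\begin{proof}
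Since $\alpha>1$ and degrees are bounded above, \eqref{eq:degN} shows that $\deg N\leq0$ for all $N$. Let $p\geq0$ be the largest integer such that the supremum of $\deg N$ over subspaces of dimension $p$ is zero. We have $p<d$ because $\deg\Omega_{L/\K}=\kappa<0$. Choose $\delta>0$ such that every subspace of dimension greater than $p$ has degree at most $-\delta$. By \eqref{eq:supermod}, only one subspace $N$ of dimension $p$ has degree greater than $-\delta/2$. Hence $\deg N=0$, and $f^*N=N$ by \eqref{eq:degN}.

Put $\varepsilon=\delta/2d$, and take $Y$ high enough that $\gamma(c_1(N_Y))\geq-\varepsilon$. Let $\cD_Y\subset T_Y$ be the annihilator of $N_Y$. Every nonzero subsheaf of $\Omega_Y/N_Y$ has degree at most $-\delta+\varepsilon\leq-\delta/2$, so $\mu_{\min}(\cD_Y)\geq\varepsilon$. Every quotient of $N_Y$ has degree at least $-\varepsilon$, so $\mu_{\max}(T_Y/\cD_Y)\leq\varepsilon$ if $N\neq0$. Thus $\cD_Y$ is a foliation, and it is algebraically integrable by Theorem \ref{thm:CP}. Its field of first integrals is $f^*$-stable because $f^*N=N$, and it defines the required factor.
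\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
We have $\alpha>1$ by Proposition \ref{prop:kappa}. Take $q$ and $\varepsilon$ as in Lemma \ref{lem:fibration}, put $e=d-\dim Z$, and let $Y$ be a high model on which $q$ is regular. We claim that every nef class $M$ on $Y$ satisfies
\begin{equation}\label{eq:volume}
M_\eta^e\leq2\bigl(2\gamma(M)/\varepsilon\bigr)^e,
\end{equation}
where $M_\eta$ is the restriction to the generic fiber.

Let $M$ be a very ample divisor. Choose a maximal family of global sections of $M$ which are linearly independent over $\K(Z)$, and let $V$ be their $\K$-span. We work on the open set where $\cD_Y$ is a subbundle, whose complement has codimension at least $2$. Let $\cV_i\subset V\otimes\OO_Y$ be the kernel of the map to the jets of order $i-1$ of $M$ along the leaves. Since $V$ restricts injectively to a general leaf, $\cV_i=0$ for $i$ large. Taking leading terms gives injections
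\[
\cV_i/\cV_{i+1}\hookrightarrow\Sym^i\cD_Y^\vee\otimes\OO(M).
\]
Let $r_i$ be the rank of the left-hand side. As $V\otimes\OO_Y$ has degree zero, Theorem \ref{thm:CP}(1) gives
\[
0\leq\sum_ir_i\bigl(\gamma(M)-i\varepsilon\bigr).
\]
So the indices $i\leq i_0=\lfloor2\gamma(M)/\varepsilon\rfloor$ account for at least half of $\dim V=\sum r_i$. Therefore $\dim V\leq2\binom{i_0+e}{e}$. When $M$ is replaced by $sM$ with $s\to\infty$, the left-hand side is asymptotic to $s^eM_\eta^e/e!$. This proves \eqref{eq:volume} for ample divisors, and the nef case follows by homogeneity and continuity.

The constant $\varepsilon$ does not depend on $Y$, so we may apply \eqref{eq:volume} to $M=H_n+\alpha^nH$ for every $n$. Since $\gamma(M)=2\alpha^n$, we obtain
\[
e\,\alpha^{n(e-1)}\deg_1(f_\eta^n)\leq M_\eta^e\leq2(4\alpha^n/\varepsilon)^e.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:growth}
If $f$ is minimal and satisfies \textup{(R)}, then every Vojta functional has $\limsup_n\gamma(H_n)^{1/n}=\lambda_1(f)$.
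\end{cor}
\begin{proof}
The upper bound is \eqref{eq:siu}. If it were strict, Lemma \ref{lem:eigen} would give an eigenvalue $\alpha<\lambda_1(f)$. The factor $(q,g)$ of Theorem \ref{thm:eigen} would then have $\lambda_1(f_\eta)\leq\alpha<\lambda_1(f)$, and $\lambda_1(g)<\lambda_1(f)$ by minimality. This contradicts \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Choose a sum $D$ of distinct critical divisors with $(K_X-D)\cdot H^{d-1}\leq0$. By \eqref{eq:ram}, for $n$ large the form $M\mapsto(f^n)^*M\cdot H^{d-1}$ is a Vojta functional. Lemma \ref{lem:eigen} gives an eigenfunctional, whose eigenvalue is at most $\lambda_1(f)$ by \eqref{eq:siu}. Since $f$ is primitive, the factor in Theorem \ref{thm:eigen} is a point, and this gives the upper bound. The lower bound was noted after \eqref{eq:siu}.
\end{proof}

\section{Invariant geometric structures}\label{sec:structures}

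In this section and the next, $f$ is primitive and $(E_i)$ is a non-uniruled wandering critical divisor.

\subsection{Webs}
A \emph{web} of rank $\ell$ is a nonempty closed subset $\cW$ of the Grassmann bundle of $\ell$-planes in $T_X$, each of whose components is dominant and generically finite over $X$. The points of the fiber $\cW_p$ are its \emph{members} at $p$. The web is invariant if $df$ maps $\cW_p$ into $\cW_{f(p)}$ for general $p$. This map is injective, hence bijective, and so $df$ permutes the components of $\cW$.

\begin{prop}\label{prop:webs}
No iterate of $f$ has an invariant web of rank $\ell$ with $0<\ell<d$.
\end{prop}
\begin{proof}
If a web is invariant under an iterate, the union of its images is invariant under $f$. So suppose that $\cW$ is an invariant web of minimal rank $\ell$, with $0<\ell<d$. We may assume that its components are permuted cyclically. Let $s$ be its degree over $X$. Distinct members at a general point intersect in $0$, since otherwise the pairwise intersections of a suitable dimension would form an invariant web of smaller rank.

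\emph{Step 1: a member containing the kernel line.} The members span a nonzero invariant subsheaf of $T_X$. Its field of first integrals is $f^*$-stable and has transcendence degree less than $d$, so it is $\K$. By Lemma \ref{lem:darboux}, there is $j>0$ such that $\cW$ is \'etale over the general point of $E_j$ and has a member transverse to $E_j$ there.

Let $i\ll0$, put $g=f^{j-i}$, and use the coordinates \eqref{eq:normal} at a general point $p\in E_i$. The formal branches of $\cW$ are subbundles $\cD_1,\dots,\cD_s$ at $p$ and $\cD_1',\dots,\cD_s'$ at $g(p)$. We number them so that $dg$ maps $\cD_c$ into $g^*\cD_c'$ for each $c$, and so that $\cD_1'$ is transverse to $E_j$. The image of $dg_p$ is the tangent space to $E_j$, so $dg$ induces an isomorphism
\[
T_X/\cD_1\longrightarrow g^*(T_X/\cD_1').
\]
Hence $\cD_1$ contains the kernel line at $p$. Since $dg$ intertwines the bracket tensors, this line also lies in the kernel of the bracket tensor of $\cD_1$.

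\emph{Step 2: algebraic integrability.} Let $X'$ be a resolution of a component of $\cW$ which contains the branch $\cD_1$ for infinitely many $i$. An iterate of $f$ lifts to a map $f':X'\dto X'$ preserving the tautological saturated subsheaf $\cD\subset T_{X'}$. By minimality of $\ell$, every nonzero $f'$-invariant saturated subsheaf of $\cD$ equals $\cD$.

By Step 1 there are infinitely many prime divisors $E'\subset X'$ with the following two properties. The bracket tensor of $\cD$ has a nonzero kernel along $E'$. For $n$ large, $f'^n$ maps $E'$ dominantly to a divisor and $df'^n|_{\cD}$ is not injective along $E'$. The first property implies that the kernel of the bracket tensor is generically nonzero. It is invariant, so it equals $\cD$, and $\cD$ is a foliation.

Fix a complete intersection curve class $C$ on $X'$. Take more than $-c_1(\cD)\cdot C$ of the divisors $E'$, and $n$ large enough for all of them. Choose a model $Y$ of $X'$ such that $f'^n:X'\dto Y$ contracts no divisor, and let $\cD_Y$ be the induced foliation. A general curve $C$ then avoids the indeterminacy locus, the singularities of $\cD$ and the preimage of those of $\cD_Y$. The determinant of $\cD\to(f'^n)^*\cD_Y$ vanishes on the chosen divisors, so
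\[
c_1(\cD_Y)\cdot f'^n_*C>0.
\]
The class $f'^n_*C$ is movable. By Theorem \ref{thm:CP}, $\cD$ contains a nonzero algebraically integrable foliation with rationally connected leaves. The largest algebraically integrable subfoliation of $\cD$ (see \cite[\S2.3]{LPT}) is therefore nonzero. It is preserved by the generically finite map $f'$, so it equals $\cD$. Thus $\cD$ is tangent to a fibration with uniruled general fibers. The same holds on the other components of $\cW$, which are images of this one.

\emph{Step 3: conclusion.} If $s=1$, this fibration contradicts primitivity. If $s\geq2$, then for $i\ll0$ the member $\cD_2$ does not contain the kernel line, as it meets $\cD_1$ in $0$. By the argument of Step 1, $\cD_2'$ is tangent to $E_j$. So it has a frame of vector fields $wa\,\partial_w+\sum b_c\partial_{y_c}$. These lift to
\[
\frac zr(a\circ g)\,\partial_z+\sum(b_c\circ g)\,\partial_{y_c},
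\]
and the lifts are independent at $p$. Hence $\cD_2$ is tangent to $E_i$. On some component of $\cW$ we obtain infinitely many divisors which are tangent to the fibration and dominate non-uniruled divisors $E_i$. But all except finitely many divisors tangent to the fibration are covered by its uniruled fibers. This is a contradiction.
\end{proof}

\subsection{$G$-structures and projective connections}
For a closed subgroup $G\subset\GL_d$, a \emph{rational $G$-structure} is a principal $G$-subbundle of the frame bundle over a dense open subset of $X$.

\begin{prop}\label{prop:structures}
Let $g$ be an iterate of $f$.
\begin{enumerate}
\item If $g$ preserves a rational $G$-structure, then $G=\GL_d$.
\item The map $g$ preserves no projective class of rational torsion-free connections on $T_X$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases choose $i\leq0<j$ such that $f^{j-i}$ is an iterate of $g$ and the structure is regular at the general points of $E_i$ and $E_j$. We use the coordinates \eqref{eq:normal}.

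(1) A subspace of $\K^d$ stable under the identity component $G^0$ has a finite $G$-orbit, and so defines an invariant web. By Proposition \ref{prop:webs}, $G^0$ acts irreducibly. In particular it is reductive.

Choose $G$-frames along the arc $z\mapsto(z,0)$ and along its image. The matrix of $df^{j-i}$ lies in $G(\K((z)))$, and after changing one frame it lies in $G^0(\K((z)))$. Its elementary divisors are $z^{r-1},1,\dots,1$. By the Cartan decomposition, $G^0$ has a cocharacter with weights $r-1,0,\dots,0$. So its Lie algebra $\g$ contains a projector $v\otimes v^*$ of rank one.

The eigenspaces of this projector on $\g$ are $\g_0$, $U\otimes v^*$ and $v\otimes U'$, where $U\subset\ker v^*$ and $U'\subset v^\perp$. The subspace $\K v\oplus U$ is stable under all three, so $U=\ker v^*$. Dually $U'=v^\perp$. These elements and the projector generate $\mathfrak{gl}_d$.

(2) A projective change of connection adds $\delta^a_b\phi_c+\delta^a_c\phi_b$ to the Christoffel symbol $\Gamma^a_{bc}$. So $\Gamma^z_{zz}-2\Gamma^{y_2}_{zy_2}$ depends only on the projective class. For the pullback of a regular connection by $(z,y)\mapsto(z^r,y)$, this quantity equals $(r-1)/z$ plus a regular function. This contradicts regularity along $E_i$.
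\end{proof}

\section{Differential equations and orbits}\label{sec:jets}

In this section $\K=\overline{k(t)}$ and $\partial=d/dt$.

\subsection{Jets and frames}
Fix $m\geq1$. From now on $y=(y_1,\dots,y_d)$. Consider the rings
\[
A_0=\K[\epsilon]/(\epsilon^{m+1}),\qquad A=\K[\epsilon,y]/(\epsilon,y)^{m+1},
\]
and the Taylor homomorphism $\tau:\K\to A_0$, $c\mapsto\sum\partial^ic\,\epsilon^i/i!$. A \emph{jet} at $p\in X(\K)$ is a local homomorphism $\OO_{X,p}\to A_0$ which restricts to $\tau$ on $\K$. A \emph{frame} at $p$ is a local homomorphism $\OO_{X,p}\to A$ which restricts to $\tau$ on $\K$ and is surjective modulo $\epsilon$.

Jets and frames are determined by the images of \'etale coordinates. They form smooth irreducible varieties $J_mX\to X$ and $P\to X$; the first is the usual prolongation of differential algebra. Each point $p$ has a canonical jet
\[
\nabla_m(p):\varphi\longmapsto\tau(\varphi(p)),
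\]
and $f$ induces a rational self-map of $J_mX$ sending $\nabla_m(p)$ to $\nabla_m(f(p))$. Where $f$ is \'etale it also acts on $P$, and it maps the fibers of $J_mX$ isomorphically to each other. An orbit is Kolchin dense when the sequence $\nabla_m(x_n)$ is Zariski dense in $J_mX$ for every $m$.

The variety $P$ is a torsor under the group $\cJ$ of $A_0$-automorphisms of $A$. This group is the semidirect product of $\GL_d$, acting linearly on $y$, and a unipotent group. Its Lie algebra consists of the vector fields $\sum P_i(\epsilon,y)\partial_{y_i}$ with $P_i(0,0)=0$. It acts on the affine space
\[
S=\{y(\epsilon)=v_1\epsilon+\dots+v_m\epsilon^m:\ v_i\in\K^d\},
\]
and a frame at $p$ identifies $S$ with the fiber of $J_mX$ over $p$.

\begin{prop}\label{prop:jets}
Let $m\geq2$ and let $g$ be an iterate of $f$. Let $W\subsetneq J_mX$ be an irreducible closed subvariety which dominates $X$ and is mapped into itself by $g$. Then the image of $W$ in $J_1X$ is birational to $X$.
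\end{prop}
\begin{proof}
For general $p$, the fibers $W_p$ and $W_{g(p)}$ have the same pure dimension and the same number of components. So $g$ maps the first onto the second. A frame at $p$ transports $W_p$ to a closed subset of $S$. For general $p$, the ideals of these subsets are generated by their intersections with one finite-dimensional $\cJ$-stable subspace $V\subset\K[S]$. We obtain a rational map from $P$ to a Grassmannian of $V$, which is $\cJ$-equivariant and $g$-invariant.

A $\cJ$-invariant rational function on its image descends to a $g$-invariant function on $X$, which is constant by Proposition \ref{prop:webs}. By Rosenlicht's theorem the image has a dense orbit. Let $W_0\subsetneq S$ correspond to a point of this orbit, and let $G\subset\cJ$ be its stabilizer. The frames transporting $W_p$ to $W_0$ form a $g$-invariant principal $G$-bundle over a dense open subset of $X$.

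Reducing frames modulo $\epsilon$ and $(y)^2$, we see from Proposition \ref{prop:structures}(1) that $G$ surjects onto $\GL_d$. A Levi subgroup of $G$ is then a Levi subgroup of $\cJ$. After conjugation we may assume that $\GL_d\subset G$. The Lie algebra $\g$ of $G$ then contains the Euler field, so it is graded by the degree in $y$. Let $\bar\g$ be its image modulo $\epsilon$, and let $\bar\g_i$ be the part with coefficients homogeneous of degree $i$.

The space of quadratic vector fields is the sum of two non-isomorphic irreducible representations of $\GL_d$: the divergence-free fields, and the multiples of the Euler field by linear forms. Suppose that $\bar\g_2$ is contained in the second. Then reducing frames modulo $\epsilon$ and $(y)^3$ gives an invariant reduction of the bundle of second order frames to $\GL_d\ltimes(\K^d)^\vee$. Such a reduction is a projective class of torsion-free connections, and this contradicts Proposition \ref{prop:structures}(2). So $\bar\g_2$ contains all divergence-free quadratic fields. From
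\[
\bigl[y_1^2\partial_{y_1}-2y_1y_2\partial_{y_2},\ y_1^i\partial_{y_2}\bigr]=(i+2)\,y_1^{i+1}\partial_{y_2}
\]
we get $y_1^i\partial_{y_2}\in\bar\g_i$ for $1\leq i\leq m$. As $\bar\g_i$ is stable under $\GL_d$, the values of its elements at any nonzero vector fill $\K^d$.

Let $y(\epsilon)\in S$ have $v_1\neq0$. Lift $\xi\in\bar\g_i$ to an element of $\g$ homogeneous of degree $i$ in $y$. Its value along $y(\epsilon)$ is $\xi(v_1)\epsilon^i+O(\epsilon^{i+1})$. These values, for $1\leq i\leq m$, span the tangent space of $S$, so the $G$-orbit of $y(\epsilon)$ is open. Since $W_0$ is a proper closed $G$-stable subset, it is contained in $\{v_1=0\}$. Hence the general fiber of $W$ has a single point as its image in $J_1X$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Suppose that $(x_n)$ is Zariski dense and that $\nabla_m(x_n)$ is not dense in $J_mX$. We may assume $m\geq2$. The closures of the tails of this sequence stabilize, and $f$ permutes the components of the limit. One of these components $W$ dominates $X$. It is invariant under an iterate $g$, and it contains $\nabla_m(x_n)$ for all $n$ in an arithmetic progression $I$.

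By Proposition \ref{prop:jets}, $W$ defines a rational section of $J_1X$. Equivalently, it defines a derivation $\delta$ of $L$ which extends $\partial$. We have $\delta\circ g^*=g^*\circ\delta$. By Theorem \ref{thm:weakDML}, each $\varphi\in L$ satisfies
\begin{equation}\label{eq:flat}
\partial\bigl(\varphi(x_n)\bigr)=(\delta\varphi)(x_n)
\end{equation}
for $n\in I$ outside a set of density zero.

For $|i|$ large, $\delta$ preserves the local ring of $E_i$. Let $j$ be large, and choose $i\ll0$ such that $f^{j-i}$ is an iterate of $g$. If $w\in L$ is a uniformizer of $E_j$, then $w\circ f^{j-i}$ vanishes to order at least $2$ along $E_i$. So $(\delta w)\circ f^{j-i}=\delta(w\circ f^{j-i})$ vanishes on $E_i$, and $\delta w$ vanishes on $E_j$. Thus $\delta$ is tangent to $E_j$ for all large $j$.

Choose a finite extension $K$ of $k(t)$ over which $X$, $f$, $\delta$ and $E_0$ are defined. All $E_j$ with $j\geq0$ are then defined over $K$. We view $\delta$ as a rational vector field on a smooth projective $k$-variety fibered over a curve with generic fiber $X$. Lemma \ref{lem:darboux} shows that the field
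\[
L_0=\{\varphi\in K(X):\delta\varphi=0\}
\]
is strictly larger than $k$. It is $g^*$-stable. Being a field of constants, it is linearly disjoint from $\K$ over $k$. The field $\K L_0$ therefore has positive transcendence degree over $\K$. This degree equals $d$, since otherwise its annihilator in $T_X$ would contradict Proposition \ref{prop:webs}.

A $k$-variety $X_0$ with function field $L_0$ now gives a generically finite map $\pi:X\dto X_0\otimes_k\K$ which semiconjugates $g$ to a map defined over $k$. By \eqref{eq:flat}, applied to generators of $L_0$, we have $\pi(x_n)\in X_0(k)$ for $n\in I$ outside a set of density zero. So the orbit is isotrivial. \qed

\subsection{Vojta's inequality along an orbit}
Let $\mathcal E_{m,w}$ be the Green--Griffiths bundle of jet differentials of order $m$ and weight $w$. We use the twisted form of Demailly's theorem.

\begin{thm}[{\cite[Corollary 2.38]{Dem}}]\label{thm:demailly}
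Let $\cY$ be a smooth projective variety and let $F$ be a $\Q$-divisor such that $K_{\cY}+F$ is big. There are positive integers $m,w,c$, with $cF$ integral, such that $H^0(\cY,\mathcal E_{m,w}\otimes\OO(cF))\neq0$.
\end{thm}

In \cite{Dem} one has $c=w(1+\frac12+\dots+\frac1m)/(m\dim\cY)$; we only need $c>0$. The passage from jet differentials to a height inequality is the standard one.

\begin{prop}\label{prop:vojta}
A Kolchin dense orbit is a Vojta orbit.
\end{prop}
\begin{proof}
By Theorem \ref{thm:weakDML}, applied to $J_mX$, every nontrivial differential equation holds at $x_n$ only for a set of $n$ of density zero. Let $K=k(C)$ be a finite extension of $k(t)$ over which $X$, $H$, $f$ and $x$ are defined, where $C$ is a smooth projective curve.

(V1) Let $u\in K(X)$ be a nonconstant ratio of sections of $H$. If $h(x_n)\leq B$, then $u(x_n)$ is a function of bounded degree on $C$. So there is $N=N(B)$ such that the functions $t^iu(x_n)^j$, $0\leq i,j\leq N$, are linearly dependent over $k$. Their Wronskian vanishes, and this is a nontrivial differential equation independent of $n$.

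(V2) After enlarging $K$, the model $Y$ is the generic fiber of a smooth projective $k$-variety $\cY\to C$. Let $\mathcal A$ be ample on $\cY$, let $\varepsilon>0$ be rational, and put $F=\varepsilon\mathcal A-K_{\cY}$. Theorem \ref{thm:demailly} gives a nonzero section $\omega$ of $\mathcal E_{m,w}\otimes\OO(cF)$. A point $p\in Y(K)$ defines a section $s:C\to\cY$. The bundle $\mathcal E_{m,w}$ of $C$ has a filtration with graded pieces $K_C^{\otimes j}$, $0\leq j\leq w$. So if $s^*\omega\neq0$, then
\[
c\deg s^*F\geq-w\max(\deg K_C,0),
\]
that is, $h_{K_Y}(p)\leq\varepsilon h_{\mathcal A}(p)+O(1)$.

It remains to see that $s^*\omega=0$ forces a nontrivial differential equation on $p$. Take \'etale coordinates $(t,u_1,\dots,u_d)$ on an open subset of $\cY$. Parametrized jets with $t'\neq0$ have fiber coordinates $t',\dots,t^{(m)}$ and $d^ju_i/dt^j$, $1\leq j\leq m$. In these coordinates $\omega$ is a nonzero polynomial in $t',\dots,t^{(m)}$ whose coefficients are functions on an open subset of $J_mY$. If $s^*\omega=0$ and $p$ lies in the chart, then all these coefficients vanish at $\nabla_m(p)$.
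\end{proof}

\section{The Kawaguchi--Silverman conjecture for ramified maps}\label{sec:KS}

\subsection{Proof of Theorems \ref{A} and \ref{C}}
Both theorems follow from the next statement, in which $\K$ is $\overline\Q$ or $\overline{k(t)}$.

\begin{thm}\label{thm:main}
Let $f$ be a minimal map satisfying \textup{(R)}. If the orbit of $x$ is a Vojta orbit and meets $\Exc(f)$ finitely often, then $\alpha_f(x)=\lambda_1(f)$.
\end{thm}
\begin{proof}
Write $h_n=h(x_n)$ and fix $1<\beta<\lambda_1(f)$. Consider the decreasing sequence of sets
\[
\Sigma_m=\{n:\ h_{n+j}<\beta^jh_n\text{ for all }1\leq j\leq m\}.
\]
We claim that one of them has density zero. Otherwise there is an ultrafilter $\mathcal U$ containing all $\Sigma_m$ and all sets of density one. For a divisor $D$ on a model, put
\[
\gamma(D)=\lim_{\mathcal U}\frac{h_D(x_n)}{h_n}.
\]
By Theorem \ref{thm:weakDML} this limit is finite. By (V1), $h_n\to\infty$ along $\mathcal U$, so bounded errors disappear. Hence $\gamma$ is additive, compatible with pullback to higher models, and nonnegative on effective divisors. It vanishes on a numerically trivial divisor $D$, because $\mathcal A+sD$ is ample for every ample $\mathcal A$ and every $s\in\Z$. We have $\gamma(H)=1$, and $\gamma(K_Y)\leq0$ by (V2). So $\gamma$ is a Vojta functional. But
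\[
\gamma(H_j)=\lim_{\mathcal U}h_{n+j}/h_n\leq\beta^j
\]
for all $j$, which contradicts Corollary \ref{cor:growth}. This proves the claim.

Fix $m$ such that $\Sigma_m$ has density zero, and fix a time $n_0$ from which the orbit avoids $\Exc(f)$. Starting at $n_0$, we move forward as follows. From $n\notin\Sigma_m$ we go to some $n+j$ with $1\leq j\leq m$ and $h_{n+j}\geq\beta^jh_n$. From $n\in\Sigma_m$ we go to $n+1$, and then $h_{n+1}\geq h_n/C$ by \eqref{eq:lower}. If $\sigma(N)$ is the number of elements of $\Sigma_m$ up to $N$, this gives
\[
h_N\geq\beta^{N-n_0}(C\beta)^{-\sigma(N)-m}.
\]
Since $\sigma(N)=o(N)$, we get $\liminf h_N^{1/N}\geq\beta$. We conclude by letting $\beta$ tend to $\lambda_1(f)$ and using \eqref{eq:upper}.
\end{proof}

In the situation of Theorem \ref{C}, a dense orbit satisfies (V1) by Northcott's theorem. It satisfies (V2) by Vojta's conjecture and Theorem \ref{thm:weakDML}. So Theorem \ref{thm:main} applies.

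In the situation of Theorem \ref{A}, the divisors $E_i$ with $i\ll0$ are critical and not uniruled, so (R) holds. The map is not birational, so $\lambda_1(f)>1$ and $f$ is minimal. A dense orbit which is not isotrivial is a Vojta orbit, by Theorem \ref{B} and Proposition \ref{prop:vojta}. Theorem \ref{thm:main} applies again. \qed

\subsection{Proof of Corollary \ref{cor:example}}
Let $\Phi$ be the last coordinate of $f$, take $X=\P^d$, and put $\nu=(a/b)^{1/(d-1)}$, so that $1<\nu<b$. The map $f$ is finite of degree $a$ on $\A^d$. A dense orbit in $\A^d$ therefore avoids $\Exc(f)$.

\emph{The multipliers.} If $u_i$ has weight $b^{i-1}$, then $u_d^b$ is the only monomial of maximal weight in $\Phi$. By induction $u_d\circ f^n$ has weighted degree $b^{n+d-1}$, so $\lambda_1(f)=b$.

Now give $u_i$ the weight $\nu^{i-1}$. Then $u_1^a$ and $u_d^b$ have weight $a$, and the other monomials have weight at most $1+da/b<a$. For a non-archimedean absolute value trivial on $k$, put
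\[
\rho(u)=\max_i\nu^{1-i}\log^+|u_i|.
\]
If this maximum is attained at some $i\geq2$, then $\rho(f(u))\geq\nu\rho(u)$. If it is attained only at $i=1$ and $a\rho(u)>\log^+|t|$, then $|\Phi(u)|=|u_1|^a$ and $\rho(f(u))\geq b\rho(u)$. Thus
\begin{equation}\label{eq:rho}
a\rho(u)>\log^+|t|\quad\Longrightarrow\quad\rho(f(u))\geq\nu\rho(u).
\end{equation}
Applied to the divisorial valuations of $L/\K$, this gives $H_n\geq\nu^{n-d+1}H$. Intersecting with $H_n^{d-1}$ gives $\mu_d\geq\nu$. The multipliers are non-increasing and $\mu_2\cdots\mu_d=a/b=\nu^{d-1}$, so $\mu_2=\dots=\mu_d=\nu$.

\emph{Primitivity.} An invariant fibration would split the multipliers into two nonempty groups. Their products are the topological degrees on the base and on the generic fiber, which are integers. But the product over the group not containing $\mu_1$ is a positive rational power of the non-integer rational number $a/b$. So $f$ is primitive.

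\emph{The critical divisor.} The map $f$ is ramified along
\[
E_0=\{au_1^{a-1}+1+u_2^d+\dots+u_d^d=0\}.
\]
The point $(1,\dots,1)$ is interior to its Newton simplex, as $a-1>d$. So $E_0$ has positive geometric genus \cite{Kho} and is not uniruled. Fix an absolute value on $\K$ with $|t|>1$, and let $u\in E_0$. If $a\rho(u)<\log|t|$, then $|\Phi(u)|=|t|$. Otherwise the equation of $E_0$ shows that $\rho(u)$ is attained at some $i\geq2$, because $da/b<a-1$. In both cases $a\rho(f(u))\geq\nu\log|t|$. By \eqref{eq:rho}, $a\rho\geq\nu^n\log|t|$ on all of $f^n(E_0)$ for $n\geq1$. So the forward orbit of $E_0$ is infinite, and any choice of successive preimages extends it to a wandering critical divisor.

\emph{No dense orbit is isotrivial.} Suppose that $h(x_n)$ is bounded for $n$ in an infinite set $I$. Write $x_n=(s_n,\dots,s_{n+d-1})$ and put $R=|t|^{1/a}$. By \eqref{eq:rho}, $|s_n|\leq R$ for all $n$. The relation $s_{n+d}=\Phi(x_n)$ then gives $|s_n^a+t|\leq R^{a-1}$, so each $s_n$ lies in one of $a$ open discs of radius $R$ centered at the roots of $s^a+t$. If $s_n$ and $s_{n'}$ lie in the same disc, subtracting the two relations gives
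\[
|s_n-s_{n'}|\leq R^{-1}\max_{0\leq i\leq d}|s_{n+i}-s_{n'+i}|.
\]
By the pigeonhole principle there are distinct $n,n'\in I$ whose discs agree for arbitrarily many consecutive steps. Then $x_n$ and $x_{n'}$ are arbitrarily close. They have bounded height and lie in a fixed function field, so they are eventually equal, and the orbit is finite. The corollary now follows from Theorem \ref{A}. \qed

\begin{rmk}
These results fall short of the full conjecture. In particular they say nothing about birational maps, which have no critical divisor. Condition (R) enters the study of eigenfunctionals only through Proposition \ref{prop:kappa}, and some hypothesis is needed there. For a hyperbolic automorphism of an abelian surface, intersection with either nef eigenclass is an eigenfunctional up to scaling, with $\kappa=0$, and one of the two eigenvalues is $\lambda_1^{-1}$. To go further one has to show that a functional with $\kappa=0$ and a small eigenvalue cannot come from a dense orbit.
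\end{rmk}

\end{document}
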